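\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Proof}{\noindent {\sc Proof} \hspace{0.2in}}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{definition}[claim]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\md}{{{}^{\mu}2}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}

\begin{document}

\title[Sierpi\'nski was right at singular cardinals]{Colouring the power set of a singular cardinal -- Sierpi\'nski was right}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that if $\mu$ is a singular strong limit cardinal of uncountable cofinality, then the pairs from $2^{\mu}$ can be coloured with $\aleph_0$ colours so that every colour appears on every set of size $\mu^{+}$. For a strong limit $\aleph_\omega$ we get three colours outright, and $\aleph_0$ colours if $2^{\aleph_\omega}<\aleph_{\omega_1}$. At all these cardinals some function of two variables is not covered by finitely many continuous functions on any square of size $\mu^+$.
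\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an infinite cardinal, and colour the pairs from a set of size $2^{\mu}$. How few colours can we arrange to see on a subset of size $\mu^{+}$? Sierpi\'nski's partition \cite{Si} shows that two colours may be unavoidable. If $2^\mu=\mu^+$, then even $\mu^+$ colours may be unavoidable, by Erd\H os, Hajnal and Rado \cite{EHR}. Erd\H os and Hajnal \cite[Problem 15]{EH} asked, for $\mu=\aleph_0$, whether three unavoidable colours can be obtained without the continuum hypothesis. Shelah \cite{276} showed that they cannot. More generally, for $\mu=\mu^{<\mu}$ it is consistent that every colouring with fewer than $\mu$ colours takes at most two values on some set of size $\mu^+$; see \cite{288}, \cite{546} and, for recent improvements, \cite{Sh26}. Rabus and Shelah \cite{585} proved the consistency of the corresponding statement for real functions: every function on the plane is covered by two continuous functions on an uncountable square. They noted that here too $\aleph_0$ can be replaced by any $\mu=\mu^{<\mu}$.

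This paper deals with the remaining cardinals satisfying $2^{<\mu}=\mu$, namely the singular strong limits. For such $\mu$ the power $2^\mu$ can be much larger than $\mu^+$ (see \cite{GM}), and then the argument of \cite{EHR} does not apply. Shelah's colourings derived from a scale of length $\lambda$ \cite[Ch.~II, \S4]{g} take all their values on sets of full size $\lambda$. We need a colouring of $2^\mu$ which works on the much smaller sets of size $\mu^+$. It turns out that one exists in ZFC. For a set $A$ let $D(A)$ be the set of ordered pairs of distinct elements of $A$.

\begin{thm}\label{main}
Let $\mu$ be a singular strong limit cardinal such that $\cf(\mu)>\aleph_0$ or $\mu<\aleph_\mu$.
\begin{enumerate}
\item[(1)] $2^\mu\nrightarrow[\mu^+]^2_3$. Also, there is $f:\md\times\md\to\md$ such that for no $A\subseteq\md$ of size $\mu^+$ is $f\restriction D(A)$ covered by finitely many continuous functions from $D(A)$ to $\md$.
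\item[(2)] If $\cf(\mu)>\aleph_0$ or $2^\mu<\mu^{+\omega_1}$, then $2^\mu\nrightarrow[\mu^+]^2_{\aleph_0}$.
\item[(3)] If $\cf(\mu)$ is the successor of a regular cardinal, then $2^\mu\nrightarrow[\mu^+]^2_{\cf(\mu)}$.
\end{enumerate}
\end{thm}

For example, $2^{\mu}\nrightarrow[\mu^+]^2_{\aleph_1}$ for $\mu=\beth_{\omega_1}$ is a theorem of ZFC, so Shelah's positive relation cannot hold at all cardinals. For $\mu$ as in (2), the theorem and the Erd\H os--Rado theorem together give, for every $\lambda$,
\[
\lambda\rightarrow[\mu^+]^2_{\aleph_0}\quad\Longleftrightarrow\quad \lambda>2^\mu\quad\Longleftrightarrow\quad\lambda\rightarrow(\mu^+)^2_{\mu}.
\]
Thus omitting one colour out of countably many requires the same cardinal as finding a homogeneous set for $\mu$ colours.

Clause (1) is short, and the main work is in (2). The proof has two parts. In Section 2 we define a colouring of sets of ordinals by a $2$-adic oscillation number. In Section 3 we find a family of oscillation patterns which occurs in every part of size $\mu^+$ of a scale, and we deduce the theorem.

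\begin{remark}
(1) The size $\mu^+$ cannot be lowered to $\mu$, since $\mu^+\rightarrow(\mu)^2_2$ for strong limit $\mu$; see \cite{EHMR}.

\noindent (2) The case of countable cofinality is not completely settled here. We get $\lambda\nrightarrow[\mu^+]^2_{\aleph_0}$ whenever some $\prod_{n<\omega}\lambda_n$, with $\lambda_n$ increasing to $\mu$, contains a sequence of length $\lambda$ which is increasing modulo finite sets. If $\mu<\aleph_\mu$ and $2^\mu>\mu^{+\omega_1}$ we do not know that such sequences exist, and we get only three colours on $2^\mu$. For fixed points of countable cofinality we have only the conditional statement.

\noindent (3) Colouring a pair of functions by the way they cross is Todorcevic's method of oscillation \cite{To88}. The analysis of an increasing sequence through its exact upper bound is Shelah's \cite{g}. Moore \cite{Mo} also reads a colour from the divisibility of an oscillation number. The proof of clause (1) is close to arguments in \cite{To86}, and its three-colour part may be familiar to experts. The new point is that we can prescribe the oscillation modulo $2^m$, although we cannot change it by one.
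\end{remark}

\subsection{Notation}
The following conventions are used throughout.
\begin{itemize}
\item $\mu$ is a singular strong limit cardinal and $\kappa=\cf(\mu)$. A set is \emph{large} if it has size $\mu^+$.
\item $\lambda\nrightarrow[\mu^+]^2_\theta$ means that there is $c:[\lambda]^2\to\theta$ with $c''[X]^2=\theta$ for every large $X\subseteq\lambda$.
\item The basic open subsets of $\md$ are the sets $\{x:s\subseteq x\}$ for $s\in{}^{<\mu}2$. There are $\mu$ of them.
\item A function is \emph{covered} by $f_0,\dots,f_{k-1}$ if at every point it agrees with one of them.
\item For an ideal $J$, $f<_Jg$ means $\{i:f(i)\geq g(i)\}\in J$. We write $<^*$ when $J$ is the ideal of bounded subsets of $\kappa$.
\item For sets $L_\xi$ and a finite set $u$ of indices, $L_u$ is the symmetric difference of the sets $L_\xi$, $\xi\in u$. So $i\in L_u$ iff $i\in L_\xi$ for an odd number of $\xi\in u$.
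\end{itemize}

\section{Counting Switches}

In Section 3 we shall be able to reverse the order between two functions only on whole blocks of coordinates. The blocks may be interleaved, so one reversal adds an unknown number of crossings. But this number is odd, and it does not depend on the direction of the reversal. In this section we show that these two facts suffice.

\begin{definition}\label{switch}
For $S\subseteq\kappa$ and finite $F\subseteq\kappa$, let $\sw(S,F)$ be the number of pairs of consecutive elements of $F$ exactly one of which is in $S$. We call these pairs the switches of $S$.

Fix an ultrafilter $U$ on $[\kappa]^{<\omega}$ containing $\{F:i\in F\}$ for each $i<\kappa$. For every $m$, the residue of $\sw(S,F)$ modulo $2^m$ is constant on a set in $U$. These residues cohere, and so they determine a $2$-adic integer
\[
\sw(S)=\sum_{j<\omega}\epsilon_j2^j,\qquad \epsilon_j\in\{0,1\}.
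\]
Let $d(S)$ be the least $m$ such that $\epsilon_{m+1}=1$. If there is none, let $d(S)=0$.
\end{definition}

If $\kappa=\omega$ and $S$ is finite, then $\sw(S)$ is just the number of $i$ such that exactly one of $i,i+1$ is in $S$, and the ultrafilter plays no role.

\begin{lemma}\label{count}
Suppose that $\gamma_0<\gamma_1<\cdots$ are ordinals below $\kappa$, that $S_*\subseteq\gamma_0$, and that
\[
[0,\gamma_r]\subseteq L_r\subseteq\gamma_{r+1}\qquad\text{for all }r<\omega.
\]
Then for every $m<\omega$ there is a finite $u\subseteq\omega$ of even size such that $d(S_*\mathbin{\triangle}L_u)=m$.
\end{lemma}

\Proof Let $u$ be a nonempty finite set of even size. Put $S=S_*\mathbin{\triangle}L_u$ and $N=\max(u)+1$, and let $F$ contain $\gamma_0,\dots,\gamma_N$. Each pair of consecutive elements of $F$ lies in exactly one of the intervals
\[
[0,\gamma_0],\qquad[\gamma_r,\gamma_{r+1}]\quad(r<N),\qquad[\gamma_N,\kappa).
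\]
We count the switches of $S$ in each of them.

Every $L_r$ contains $[0,\gamma_0]$ and $|u|$ is even, so $S$ agrees with $S_*$ on this interval. Moreover, all switches of $S_*$ lie in it. The last interval is disjoint from $S$.

The interval $[\gamma_r,\gamma_{r+1}]$ is disjoint from $S_*$ and from $L_s$ for $s<r$, and it is contained in $L_s$ for $s>r$. Hence if $r\notin u$, then $S$ has no switch in it. If $r\in u$, then on this interval $S$ agrees with $L_r$ or with the complement of $L_r$. In both cases $S$ has the same switches there as $L_r$, and $L_r$ has no others. Therefore
\[
\sw(S,F)=\sw(S_*,F)+\sum_{r\in u}\sw(L_r,F).
\]
If $\gamma_r,\gamma_{r+1}\in F$, then $\min(F)\in L_r$ and $\max(F)\notin L_r$, so $\sw(L_r,F)$ is odd. Passing to the limit along $U$ we get
\[
\sw(S)=a+\sum_{r\in u}z_r,
\]
where $a=\sw(S_*)$ and each $z_r=\sw(L_r)$ is an odd $2$-adic integer.

Now fix $m$. There are an odd number $z$ and an infinite $I\subseteq\omega$ such that $z_r\equiv z\pmod{2^{m+2}}$ for all $r\in I$. Let $\epsilon\in\{0,1\}$ be the parity of $a$. As $z$ is odd and $\epsilon+2^{m+1}-a$ is even, there is an integer $k\geq1$ with
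\[
a+2kz\equiv\epsilon+2^{m+1}\pmod{2^{m+2}}.
\]
Any $u\subseteq I$ of size $2k$ is as required. \qed

\begin{remark}
It matters that the sets $L_r$ contain longer and longer initial segments. By Hindman's theorem, every finite colouring of $[\omega]^{<\omega}$ is constant on the nonempty finite unions of some infinite disjoint family.
\end{remark}

\section{Proof of the Theorem}

We shall use the following published results.
\begin{enumerate}
\item[(A)] Suppose that $\kappa>\aleph_0$ and $\lambda$ is regular, $\mu<\lambda\leq2^\mu$. Then there is an increasing sequence $\langle\lambda_i:i<\kappa\rangle$ of regular cardinals with limit $\mu$ such that $(\prod_{i<\kappa}\lambda_i,<^*)$ has true cofinality $\lambda$. See \cite[Ch.~II, 5.4 and Ch.~VIII, 1.6]{g}.
\item[(B)] Let $\ga$ be a set of regular cardinals with $2^{|\ga|}<\min(\ga)$, and let $J_{<\lambda}=\{\gb\subseteq\ga:\pcf(\gb)\subseteq\lambda\}$. Then $\prod\ga/J_{<\lambda}$ is $\lambda$-directed. There are sets $\gb_\rho\subseteq\ga\cap(\rho+1)$, for $\rho\in\pcf(\ga)$, such that each $J_{<\lambda}$ is generated by $\{\gb_\rho:\rho<\lambda\}$. If $\ga$ is an interval of regular cardinals and $\min(\ga)^{|\ga|}<\sup(\ga)$, then $\max\pcf(\ga)=|\prod\ga|$. These are theorems of Shelah; see \cite{BM}, \cite{AM}.
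\item[(C)] A $<^*$-increasing sequence $\langle f_\alpha:\alpha<\mu^+\rangle$ of ordinal functions on $\kappa$ has an exact upper bound $g$. This means that $f_\alpha<^*g$ for all $\alpha$, and every $h<^*g$ satisfies $h<^*f_\alpha$ for some $\alpha$. This holds for every regular length above $(2^\kappa)^+$; see \cite[Ch.~II, \S1]{g}, \cite[\S2]{AM}.
\item[(D)] If $\nu$ is infinite and $s_\eta$, for $\eta<(2^\nu)^+$, are ordinal functions on a fixed set of size at most $\nu$, then $s_\eta\leq s_{\eta'}$ pointwise for some $\eta<\eta'$. Otherwise, colour each pair by a coordinate at which the value decreases. The Erd\H os--Rado theorem then gives an infinite decreasing sequence of ordinals.
\item[(E)] If $\kappa$ is the successor of a regular cardinal, there is $e:[\kappa]^2\to\kappa$ such that for all unbounded $A,B\subseteq\kappa$, every colour is $e(a,b)$ for some $a\in A$, $b\in B$ with $a<b$. See \cite{Mo}, \cite{RT}.
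\end{enumerate}

\begin{definition}
A chain of length $\lambda$ consists of:
\begin{enumerate}
\item[(a)] a limit ordinal $\delta<\mu$ and a proper ideal $J$ on $\delta$,
\item[(b)] an increasing sequence of cardinals $\langle\lambda_i:i<\delta\rangle$ with limit $\mu$,
\item[(c)] a $<_J$-increasing sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod_{i<\delta}\lambda_i$.
\end{enumerate}
The chain is plain if $\delta=\kappa$ and $J$ is the ideal of bounded sets. For $\alpha<\beta<\lambda$ put
\[
S(\alpha,\beta)=\{i<\delta:f_\alpha(i)>f_\beta(i)\}.
\]
Note that $S(\alpha,\beta)\in J$.
\end{definition}

\begin{lemma}\label{exist}
Let $\lambda$ be regular, $\mu<\lambda\leq2^\mu$.
\begin{enumerate}
\item[(1)] If $\kappa>\aleph_0$, there is a plain chain of length $\lambda$.
\item[(2)] If $\mu<\aleph_\mu$, there is a chain of length $\lambda$, with $\delta$ not depending on $\lambda$.
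\item[(3)] If $\mu<\aleph_\mu$, $\kappa=\aleph_0$ and $\lambda<\mu^{+\omega_1}$, there is a plain chain of length $\lambda$.
\end{enumerate}
\end{lemma}

\Proof Clause (1) follows from (A). For the rest let $\mu=\aleph_\zeta$ with $\zeta<\mu$, and let $\ga$ be the set of regular cardinals in the interval $(2^{|\zeta|},\mu)$. Since $\mu$ is a strong limit, (B) applies and gives $\max\pcf(\ga)=|\prod\ga|=2^\mu$. So $J_{<\lambda}$ is proper. By directedness, $\prod\ga$ contains a sequence of length $\lambda$ increasing modulo $J_{<\lambda}$. This proves (2).

Every bounded subset of $\ga$ has a product of size less than $\mu$, so it is in $J_{<\lambda}$. Under the assumptions of (3) there are only countably many cardinals between $\mu$ and $\lambda$. Hence $J_{<\lambda}$ is generated by the bounded sets and countably many further sets $\mathfrak c_n$, $n<\omega$. Choose $\lambda_n\in\ga\setminus(\mathfrak c_0\cup\dots\cup\mathfrak c_n)$ increasing with limit $\mu$. Every member of $J_{<\lambda}$ meets $\{\lambda_n:n<\omega\}$ in a finite set. So $(\prod_n\lambda_n,<^*)$ is $\lambda$-directed, and (3) follows. \qed

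\medskip
The next lemma takes care of the case in which $2^\mu$ is singular. Let $\Phi$ be a property of colourings of the pairs from a large set, invariant under bijections of the underlying set. Call a colouring of pairs \emph{$\Phi$-good} if every large subset of its underlying set has a large subset on which $\Phi$ holds.

\begin{lemma}\label{glue}
Fix a set of colours. If every regular $\lambda$ with $\mu<\lambda\leq2^\mu$ has a $\Phi$-good colouring, then so does $2^\mu$.
\end{lemma}

\Proof Suppose that $2^\mu$ is singular, and let $\rho=\cf(2^\mu)$, so $\rho>\mu$. Partition $2^\mu$ into $\rho$ pieces of smaller size. Restrictions of good colourings are good, so we can fix a good colouring of each piece, and one of $\rho$. Give a pair inside one piece its colour in that piece. Give a pair meeting two pieces the colour of the pair of their indices. Every large set has a large subset which either lies in one piece or meets each piece at most once. In both cases it has a large subset on which $\Phi$ holds. \qed

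\medskip
So it is enough to colour the length of a chain. From now on we fix a chain of length $\lambda$ and a set $X\subseteq\lambda$ of order type $\mu^+$. Every large subset of $\lambda$ contains such a set. Note that the large subsets of $X$ are exactly its cofinal subsets.

\begin{lemma}\label{inv}
If $Y,Z\subseteq X$ are large, then the set
\[
N=\bigcup\{S(\alpha,\beta):\alpha\in Y,\ \beta\in Z,\ \alpha<\beta\}
\]
is not in $J$. In particular, infinitely many different sets $S(\alpha,\beta)$ occur in this union.
\end{lemma}

\Proof There are at most $\mu$ pairs of the form $(i,f_\alpha(i))$. Choose $Y_0\subseteq Y$ of size at most $\mu$ such that every such pair with $\alpha\in Y$ is also obtained from a member of $Y_0$. Take $\beta\in Z$ above $Y_0$. Then $f_\alpha(i)\leq f_\beta(i)$ for all $i\notin N$ and \emph{all} $\alpha\in Y$. Taking $\alpha\in Y$ above $\beta$, we see that $\delta\setminus N\in J$. As $J$ is proper, $N\notin J$. \qed

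\medskip
\noindent{\it Proof of clause (1) of the Theorem.}
For $\alpha<\beta<\lambda$ define
\[
c(\alpha,\beta)=\begin{cases}
0&\text{if }S(\alpha,\beta)=\emptyset,\\
1&\text{if the least $i$ with $f_\alpha(i)\neq f_\beta(i)$ is in }S(\alpha,\beta),\\
2&\text{otherwise.}
\end{cases}
\]
Colour $0$ appears on $X$ by (D).

The functions $f_\alpha$ have altogether at most $\mu$ proper initial segments. So for all but $\mu$ many $\alpha\in X$, every proper initial segment of $f_\alpha$ is shared by a large subset of $X$. Take two such ordinals, and let $i$ be the first coordinate at which their functions differ. We get large sets $Y,Z\subseteq X$ such that $f_\alpha\restriction i=f_\beta\restriction i$ and $f_\alpha(i)<f_\beta(i)$ for all $\alpha\in Y$, $\beta\in Z$. A member of $Z$ and a greater member of $Y$ form a pair of colour $1$. By Lemma \ref{inv} there are $\alpha\in Y$ and $\beta\in Z$ with $\alpha<\beta$ and $S(\alpha,\beta)\neq\emptyset$. This pair has colour $2$. Lemmas \ref{exist} and \ref{glue} now give $2^\mu\nrightarrow[\mu^+]^2_3$.

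For the second assertion use $S(\alpha,\beta)$ itself as the colour. By Lemmas \ref{exist}, \ref{glue} and \ref{inv} there are $\delta<\mu$ and $c:[\md]^2\to\mathcal P(\delta)$ with the following property. Every large $A\subseteq\md$ has a large subset $A'$ such that $c$ takes infinitely many values between any two disjoint large subsets of $A'$. For $x\neq y$ let $f(x,y)\in\md$ be the characteristic function of $c(\{x,y\})$. Define $f$ arbitrarily on the diagonal.

Suppose that continuous functions $\varphi_0,\dots,\varphi_{k-1}$ cover $f$ on $D(A)$, where $A$ is large. There are only $\mu$ basic open sets, so we can find $x\neq y$ in $A'$ all of whose neighbourhoods meet $A'$ in a large set. By continuity, $x$ and $y$ have disjoint neighbourhoods $V$ and $W$ such that each $\varphi_j(x',y')\restriction\delta$ is constant for $x'\in V\cap A$, $y'\in W\cap A$. Then $c$ takes at most $k$ values between $V\cap A'$ and $W\cap A'$, a contradiction. \qed

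\medskip
For the rest of the paper the chain is plain. The following lemma supplies the patterns needed for Lemma \ref{count}.

\begin{lemma}\label{pattern}
Let $Y,Z\subseteq X$ be large. There are an increasing sequence $\langle\gamma_\xi:\xi<\kappa\rangle$ in $\kappa$, a set $S_*\subseteq\gamma_0$, and sets $L_\xi$ for $\xi<\kappa$, such that:
\begin{enumerate}
\item[(a)] $[0,\gamma_\xi]\subseteq L_\xi\subseteq\gamma_{\xi+1}$,
\item[(b)] for every finite $u\subseteq\kappa$ of even size there are $\alpha\in Y$ and $\beta\in Z$ with $\alpha<\beta$ and $S(\alpha,\beta)=S_*\mathbin{\triangle}L_u$.
\end{enumerate}
If $Y=Z$, we can have $S_*=\emptyset$.
\end{lemma}

\Proof By (C) let $g$ be an exact upper bound of $\langle f_\alpha:\alpha\in X\rangle$. By exactness, $0<g(i)\leq\lambda_i$ for all but boundedly many $i$. We change $g$ so that this holds for all $i$. Put $\theta_i=\cf(g(i))$.

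\begin{claim}\label{times}
For every infinite cardinal $\tau<\mu$ the set $B=\{i<\kappa:\theta_i\leq\tau\}$ is bounded in $\kappa$.
\end{claim}

The product $\prod_{i\in B}g(i)$ has a pointwise cofinal subset $\mathcal H$ of size at most $\tau^\kappa<\mu$. Extend the members of $\mathcal H$ by $0$ outside $B$. By exactness, and since $X$ has order type $\mu^+$, there is one $\alpha\in X$ such that $h<^*f_\alpha$ for all $h\in\mathcal H$. But $f_\alpha<^*g$, so some $h\in\mathcal H$ satisfies $f_\alpha(i)\leq h(i)$ for all but boundedly many $i\in B$. Hence $B$ is bounded, and the claim is proved.

\begin{claim}\label{start}
Every large subset of $X$ has a subset $W$ such that for all sufficiently large $j<\kappa$:
\begin{enumerate}
\item[(i)] $f_\alpha(i)<g(i)$ whenever $\alpha\in W$ and $j\leq i<\kappa$,
\item[(ii)] for every $h\in\prod_{j\leq i<\kappa}g(i)$ there is $\alpha\in W$ such that $h<f_\alpha$ everywhere on $[j,\kappa)$.
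\end{enumerate}
\end{claim}

Choose a large subset $W$ and $j_0<\kappa$ such that (i) holds for $j_0$. By Claim \ref{times} we can also require $\theta_i>\kappa$ for $i\geq j_0$. If (ii) holds for some $j\geq j_0$, it holds for all larger $j$. So suppose that it fails for every $j\geq j_0$, as witnessed by $h_j$. Put $h(i)=\sup\{h_j(i):j_0\leq j\leq i\}$. Then $h<^*g$, so $h<^*f_\alpha$ for some $\alpha\in W$. Thus $h<f_\alpha$ everywhere on some $[j,\kappa)$ with $j\geq j_0$. This contradicts the choice of $h_j$ and proves the claim.

\medskip
Let $\sigma=(2^\kappa)^+$. Fix $\gamma_0<\kappa$ such that $\theta_i>\sigma$ for all $i\geq\gamma_0$, and such that $j=\gamma_0$ is sufficiently large in Claim \ref{start} for both $Y$ and $Z$. For a cardinal $\tau$ with $\sigma\leq\tau<\mu$ put
\[
H_\tau=\{i\in[\gamma_0,\kappa):\theta_i>\tau\}.
\]
Then $H_\sigma=[\gamma_0,\kappa)$, and every $H_\tau$ has a bounded complement by Claim \ref{times}.

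Call $W\subseteq X$ \emph{$\tau$-cofinal} if $f_\alpha<g$ everywhere on $H_\sigma$ for all $\alpha\in W$, and for every $h\in\prod_{i\in H_\tau}g(i)$ there is $\alpha\in W$ with $h<f_\alpha$ everywhere on $H_\tau$. So $Y$ and $Z$ have $\sigma$-cofinal subsets.

Call a cardinal $\tau$ a \emph{cut} if $\sigma<\tau<\mu$ and $\tau^\kappa=\tau$. The cuts are unbounded in $\mu$, since $2^\nu$ is a cut whenever $\sigma\leq\nu<\mu$.

\begin{claim}\label{step}
Let $W$ be $\tau$-cofinal, let $\tau'>\tau$ be a cut, and put $B=H_\tau\setminus H_{\tau'}$.
\begin{enumerate}
\item[(i)] If $W$ is the union of at most $\tau$ sets, one of them is $\tau$-cofinal.
\item[(ii)] For every $h\in\prod_{i\in B}g(i)$ there are $h'\in\prod_{i\in B}g(i)$ and a $\tau'$-cofinal $W'\subseteq W$ such that $h<f_\alpha\leq h'$ everywhere on $B$, for all $\alpha\in W'$.
\item[(iii)] If $V$ is also $\tau$-cofinal, there are $\tau'$-cofinal sets $V'\subseteq V$ and $W'\subseteq W$ such that $f_\alpha<f_\beta$ everywhere on $B$, for all $\alpha\in V'$ and $\beta\in W'$.
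\end{enumerate}
\end{claim}

If (i) fails, choose a counterexample for each of the sets and take the pointwise supremum. It is below $g$ on $H_\tau$, because $\theta_i>\tau$ there. So it is a counterexample for $W$.

For (ii), the set $\{\alpha\in W:h<f_\alpha\text{ everywhere on }B\}$ is $\tau'$-cofinal, since any function below $g$ on $H_{\tau'}$ can be joined with $h$ to form one on $H_\tau$. As $\theta_i\leq\tau'$ on $B$, the product $\prod_{i\in B}g(i)$ has a pointwise cofinal subset of size at most $(\tau')^\kappa=\tau'$. Split our set according to a member of this subset which bounds $f_\alpha\restriction B$, and apply (i) with $\tau'$ in place of $\tau$.

For (iii), apply (ii) to $V$ with $h=0$, and then to $W$ with the resulting bound as $h$. This proves the claim.

\medskip
We first fix the pattern below $\gamma_0$. Choose a cut $\tau_*\geq|\prod_{i<\gamma_0}\lambda_i|$, and let $B_*=H_\sigma\setminus H_{\tau_*}$. By Claim \ref{step}(iii) and then (i), there are $\tau_*$-cofinal sets $Y_0\subseteq Y$, $Z_0\subseteq Z$ and functions $s,t$ such that for all $\alpha\in Y_0$ and $\beta\in Z_0$,
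\begin{equation}\tag{$*$}
f_\alpha\restriction\gamma_0=s,\qquad f_\beta\restriction\gamma_0=t,\qquad f_\alpha<f_\beta\text{ everywhere on }B_*.
\end{equation}
Let $S_*=\{i<\gamma_0:s(i)>t(i)\}$.

If $Y=Z$, we choose $Y_0$ and $Z_0$ more carefully. Apply Claim \ref{step}(ii) and (i) repeatedly to one $\sigma$-cofinal subset of $Y$. This gives, by recursion on $\eta<\sigma$, $\tau_*$-cofinal sets $W_\eta$ and functions $h_\eta,h'_\eta,s_\eta$ such that every $\alpha\in W_\eta$ satisfies
\[
f_\alpha\restriction\gamma_0=s_\eta,\qquad h_\eta<f_\alpha\leq h'_\eta\text{ everywhere on }B_*.
\]
Here we take $h_\eta=\sup_{\eta'<\eta}h'_{\eta'}$, which is below $g$ because $\theta_i>\sigma$ on $B_*$. By (D) there are $\eta<\eta'$ with $s_\eta\leq s_{\eta'}$ pointwise. Then $Y_0=W_\eta$ and $Z_0=W_{\eta'}$ satisfy $(*)$ with $S_*=\emptyset$.

Next we define $\gamma_\xi$, cuts $\tau_\xi$, and $L_\xi$ by recursion on $\xi<\kappa$. Given $\gamma_\xi$, let $\tau_\xi$ be a cut above $\tau_*$, above the earlier cuts, and above $\lambda_{\gamma_\xi}$. Put $L_\xi=\kappa\setminus H_{\tau_\xi}$. This set is bounded and contains $[0,\gamma_\xi]$. Let $\gamma_{\xi+1}$ be a strict upper bound for it, and take suprema of the $\gamma_\xi$ at limit stages. Clause (a) holds.

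To prove (b), let $u=\{\xi_1<\dots<\xi_{2k}\}$. Write $\rho_0=\tau_*$ and $\rho_j=\tau_{\xi_j}$ for $1\leq j\leq 2k$. Put $B_j=H_{\rho_j}\setminus H_{\rho_{j+1}}$ for $j<2k$. The sets $L_\xi$ increase with $\xi$, so
\[
L_u=\bigcup\{B_j:j<2k,\ j\text{ odd}\}.
\]
Using Claim \ref{step}(iii), choose successively $\rho_{j+1}$-cofinal sets $Y_{j+1}\subseteq Y_j$ and $Z_{j+1}\subseteq Z_j$ such that for all $\alpha\in Y_{j+1}$ and $\beta\in Z_{j+1}$:
\begin{itemize}
\item if $j$ is even, then $f_\alpha<f_\beta$ everywhere on $B_j$,
\item if $j$ is odd, then $f_\alpha>f_\beta$ everywhere on $B_j$.
\end{itemize}
Finally take any $\alpha\in Y_{2k}$. Since $Z_{2k}$ is $\rho_{2k}$-cofinal, there is $\beta\in Z_{2k}$ with $f_\alpha<f_\beta$ everywhere on $H_{\rho_{2k}}$. In particular $f_\alpha<^*f_\beta$, so $\alpha<\beta$. The sets $\gamma_0,B_*,B_0,\dots,B_{2k-1},H_{\rho_{2k}}$ partition $\kappa$, and we have determined $S(\alpha,\beta)$ on each of them. Altogether $S(\alpha,\beta)=S_*\cup L_u=S_*\mathbin{\triangle}L_u$. This proves Lemma \ref{pattern}. \qed

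\medskip
\noindent{\it Proof of clause (2) of the Theorem.}
Given a plain chain of length $\lambda$, put
\[
c(\alpha,\beta)=d(S(\alpha,\beta))\qquad\text{for }\alpha<\beta<\lambda,
\]
where $d$ is as in Definition \ref{switch}. Let $X\subseteq\lambda$ have order type $\mu^+$, and let $m<\omega$. Apply Lemma \ref{pattern} with $Y=Z=X$. The set $S_*$ and the first $\omega$ of the $\gamma_\xi$ and $L_\xi$ satisfy the assumptions of Lemma \ref{count}. So $d(S_*\mathbin{\triangle}L_u)=m$ for some $u$ of even size. By Lemma \ref{pattern}(b), some pair from $X$ has colour $m$.

Thus $\lambda\nrightarrow[\mu^+]^2_{\aleph_0}$. Under the assumptions of (2), Lemma \ref{exist} gives a plain chain of every regular length in $(\mu,2^\mu]$. Now use Lemma \ref{glue}. \qed

\medskip
\noindent{\it Proof of clause (3) of the Theorem.}
Here $\kappa>\aleph_0$, so again it is enough to colour the length of a plain chain. Let $e$ be as in (E). For $\alpha<\beta$ write $S=S(\alpha,\beta)$, and put $c(\alpha,\beta)=e(\min S,\sup S)$ if $S$ has at least two elements. Otherwise put $c(\alpha,\beta)=0$.

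Let $X$ have order type $\mu^+$, and apply Lemma \ref{pattern} with $Y=Z=X$ and $S_*=\emptyset$. Define
\[
a_\xi=\min(\kappa\setminus L_\xi),\qquad b_\xi=\sup L_\xi.
\]
By (a), both lie in $[\gamma_\xi,\gamma_{\xi+1}]$. If $\xi<\eta$, then $L_\xi\subseteq\gamma_\eta$ and $[0,\gamma_\eta]\subseteq L_\eta$. Hence $L_{\{\xi,\eta\}}=L_\eta\setminus L_\xi$ has minimum $a_\xi$ and supremum $b_\eta$.

Fix a colour $\varepsilon<\kappa$. The sets $\{a_\xi:\xi\text{ even}\}$ and $\{b_\eta:\eta\text{ odd}\}$ are unbounded in $\kappa$. By (E) there are an even $\xi$ and an odd $\eta$ with $a_\xi<b_\eta$ and $e(a_\xi,b_\eta)=\varepsilon$. Then $\gamma_\xi<\gamma_{\eta+1}$ and $\xi\neq\eta$, so $\xi<\eta$. By Lemma \ref{pattern}(b) there are $\alpha<\beta$ in $X$ with $S(\alpha,\beta)=L_\eta\setminus L_\xi$. This pair has colour $\varepsilon$, and the theorem is proved. \qed

\end{document}
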